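\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}\newcommand{\A}{\mathbb A}
\newcommand{\mc}{\mathcal}\newcommand{\mf}{\mathfrak}
\newcommand{\ol}{\overline}\newcommand{\bs}{\backslash}\newcommand{\eps}{\varepsilon}
\newcommand{\pb}[1]{\langle #1\rangle}
\DeclareMathOperator{\Sp}{Sp}\DeclareMathOperator{\GSp}{GSp}\DeclareMathOperator{\PGSp}{PGSp}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\PGL}{PGL}\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\GSO}{GSO}\DeclareMathOperator{\Or}{O}\DeclareMathOperator{\Kl}{Kl}
\DeclareMathOperator{\diag}{diag}\DeclareMathOperator{\vol}{vol}\DeclareMathOperator{\tr}{tr}
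\DeclareMathOperator{\cay}{cay}\DeclareMathOperator*{\Res}{Res}

\title{A Stronger Density Theorem for $\Sp(4)$ of Arbitrary Level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every positive integer $q$, at most $O(q^{3-16\sigma/3+\eps})$ generic cuspidal representations for $\Gamma_0(q)\subseteq\Sp(4,\Z)$ with bounded Laplace eigenvalue violate the Ramanujan conjecture by $\sigma$ or more at a given unramified place. The previous bound was $O(q^{3-4\sigma+\eps})$, for $q$ prime. The proof uses a Kuznetsov formula whose test functions come from Howe vectors, and square-root cancellation in $\Sp(4)$ Kloosterman sums on average over the moduli.
\end{abstract}
\maketitle

\section{Introduction}

The Ramanujan conjecture predicts that generic cuspidal automorphic representations are tempered at every place. For many purposes it is enough to know that the exceptions in a family are rare, and that they become rarer as they move away from the tempered spectrum. A quantitative statement of this kind is called a density theorem.

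Let $q\in\N$, and let $I\subseteq[0,\infty)$ be a bounded interval. We study the family $\mc F_I(q)$ of globally generic cuspidal representations $\pi$ of $\GSp(4,\A)$ with trivial central character that contain a Maa\ss{} form for the Siegel congruence subgroup $\Gamma_0(q)$ with Laplace eigenvalue in $I$. At a place $v\nmid q$ the Langlands parameter of $\pi$ has the shape $(\pm\mu_\pi(v,1),\pm\mu_\pi(v,2))$. We put
\[
\sigma_\pi(v)=\max_{j}|\Re\mu_\pi(v,j)|,\qquad N_v(\sigma,\mc F)=|\{\pi\in\mc F:\sigma_\pi(v)\ge\sigma\}|.
\]
The index of $\Gamma_0(q)$ is $q^{3+o(1)}$, so one looks for bounds
\begin{equation}\label{eq:shape}
N_v(\sigma,\mc F_I(q))\ll q^{3(1-\sigma/a)+\eps}
\end{equation}
with $a$ as small as possible. Sarnak's density hypothesis corresponds to $a=3/2$, the parameter of the trivial representation.

For Hecke congruence subgroups of $\GL(2)$, Iwaniec \cite{Iw} went beyond the density hypothesis by inserting Weil's bound into the Kuznetsov formula. Blomer \cite{Bl} extended this result to $\GL(n)$, and principal congruence subgroups were treated in \cite{AB,ABN}. For $\Sp(4)$, Man \cite{Man} proved $N_v(\sigma,\mc F_I(q))\ll q^{3-4\sigma+\eps}$ for $q$ prime, which is \eqref{eq:shape} with $a=3/4$. Later work concerns the paramodular group \cite{As} and the spectral aspect \cite{CLM}. A different method, based on Rankin--Selberg $L$-functions, is due to Lichtman and Pascadi \cite{LP}; see also \cite{PT}. For $q$ prime and the members of $\mc F_I(q)$ with cuspidal lift to $\GL(4)$, it gives the bound $q^{2(1-2\sigma)/\sigma+\eps}$. This is better than Man's bound when $\sigma>0.36$.

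We obtain $a=9/16$, with no condition on $q$.

\begin{thm}\label{thm:density}
Let $q\in\N$, let $v\nmid q$ be a place of $\Q$, and let $\sigma\ge0$, $\eps>0$. Then
\[
N_v(\sigma,\mc F_I(q))\ll_{I,v,\eps}q^{3-\frac{16}3\sigma+\eps}.
\]
\end{thm}

This improves both earlier bounds throughout $0<\sigma\le9/22$, the range left open by the pointwise bound of Kim and Sarnak \cite[Appendix 2]{Kim}. It follows from a mean value estimate for the Dirichlet coefficients $\lambda_\pi(m)$ of the spinor $L$-function, in the analytic normalisation.

\begin{thm}\label{thm:mean}
Let $q,m\in\N$ be coprime and $Z\ge1$. Then
\[
\sum_{\pi\in\mc F_I(q)}|\lambda_\pi(m)|^2Z^{2\sigma_\pi(\infty)}\ll_{I,\eps}(qmZ)^\eps\Big(q^3+\frac{(mZ)^{3/2}}q\Big).
\]
\end{thm}

The first term dominates for $mZ\le q^{8/3}$. The corresponding range in \cite[Theorem 1.2]{Man} is $mZ\ll q^2$.

We outline the proof. With $X=mZ$, the Kuznetsov formula bounds the left hand side roughly by
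\[
q^3\Big(1+\sum_{w\ne1}\ \sum_{c_1\ll X,\ c_2\ll X^2}\frac{|\Kl(w,c)|}{c_1c_2}\Big).
\]
In the range of \cite{Man} the sums for the long Weyl element vanish. Beyond it they do not, and their size depends on the test function at the primes dividing $q$. We do not use the characteristic function of $\Gamma_0(q)$. We show that each local component has a vector with a large Whittaker coefficient that is fixed by a certain lower triangular group. The resulting formula detects a larger family, of the same order of magnitude, and the long element contributes only $X^{3/2}q^{-4}$. For odd $p\,\|\,q$ the vector is fixed by a conjugate of the Klingen parahoric subgroup. In the other cases it is a Howe vector, found by the methods of \cite{Ro,Ho,MP}. Conjugated congruence subgroups and local lower bounds play a similar role for $\GL(n)$ in \cite{AB,ABN}.

We also need a lower bound for the first Fourier coefficient. The formula of Chen and Ichino \cite{CI} assumes squarefree paramodular conductor, and that of Furusawa and Morimoto \cite[Theorem 6.3]{FM} assumes temperedness, so neither covers our family. In Section \ref{sec:fourier} we follow the theta lifting strategy of \cite{FM} and prove the bound we need without these assumptions.

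Our result falls short of $a=1/2$, which would interpolate between $\sigma=0$ and the local bound $\sigma<1/2$ for generic unitary representations. Reaching it appears to require cancellation between Kloosterman sums of different moduli, and we prove no such cancellation.

Finally, the argument also covers principal congruence subgroups. Let $\mc F^{\rm pr}_I(\ell)$ be defined like $\mc F_I(q)$, with the principal congruence subgroup of level $\ell$ in $\GSp(4,\widehat\Z)$ in place of the Siegel congruence subgroup.

\begin{thm}\label{thm:principal}
Let $\ell\in\N$, $v\nmid\ell$ and $\sigma\ge0$. Then $N_v(\sigma,\mc F_I^{\rm pr}(\ell))\ll_{I,v,\eps}\ell^{6-\frac{32}3\sigma+\eps}$.
\end{thm}

\section{Preliminaries}

We use the symplectic form with $\pb{\epsilon_1,\epsilon_4}=\pb{\epsilon_2,\epsilon_3}=1$ and $\pb{\epsilon_i,\epsilon_j}=0$ for $i+j\ne5$. Let $U\subseteq\Sp(4)$ be the upper triangular unipotent subgroup. The simple roots $\alpha,\beta$ correspond to the entries $u_\alpha=u_{12}=-u_{34}$ and $u_\beta=u_{23}$. We write $x_\gamma(\cdot)$ for the root subgroups. Unipotent groups carry the product measure in their matrix coordinates, with $\vol(\Z_p)=1$. Let $\psi$ be the standard character of $\Q\bs\A$, and put
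\[
\psi_m(u)=\psi(u_{12}+mu_{23}),\qquad\psi(u)=\psi_1(u).
\]
Weyl elements are represented by signed permutation matrices, and $U_w=U\cap w^{-1}U^\top w$. Besides the long element $w_0$ we need
\[
w_1=\begin{pmatrix}&&-1\\&I_2\\1\end{pmatrix},\qquad w_2=\begin{pmatrix}&-I_2\\I_2\end{pmatrix}.
\]

For $g\in\Sp(4,\Q_v)$ let $[ij]$ be the minor formed from the last two rows and the columns $i,j$. Let $\Delta_1(g)$ be the norm of the last row and $\Delta_2(g)$ the norm of the vector of minors $[ij]$. Here we take the Euclidean norm at infinity and the maximum norm at primes. Put $D=\Delta_1\Delta_2$. For $c=(c_1,c_2)$ let
\[
c^*=\diag(1/c_1,\,c_1/c_2,\,c_2/c_1,\,c_1).
\]
Then $\Delta_i(uc^*g)=|c_i|\Delta_i(g)$ and $\Delta_i(wu)\ge1$ for $u\in U$. Let $K$ be the standard maximal compact subgroup of $\Sp(4,\R)$. The invariant measure on $U(\R)\bs\Sp(4,\R)/K$ is $D(a)^2d^\times a$. We put
\[
\mc A(X)=\{\diag(t_1,t_2,t_2^{-1},t_1^{-1}):X^{-1/2}\le t_1,t_2\le X^{1/2}\}.
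\]

A generic cuspidal representation $\pi$ of $\PGSp(4,\A)$ has a strong lift $\Pi$ to $\GL(4)$, which determines $\pi$ and has the same local factors \cite{JS1,JS2}. Either $\Pi$ is cuspidal, or $\Pi=\tau_1\boxplus\tau_2$ with $\tau_j$ cuspidal on $\PGL(2)$. By \cite[Appendix 2]{Kim} we have $\sigma_\pi(v)\le9/22$ in the first case and $\sigma_\pi(v)\le7/64$ in the second.

Hence the archimedean parameters $\mu=(\mu_1,\mu_2)$ in our families lie in a compact set $\Omega=\Omega_I$ on which $\sigma(\mu):=\max|\Re\mu_j|\le9/22$ and $-\ol\mu$ is Weyl conjugate to $\mu$. For $\mu\in\Omega$ the principal series of $\Sp(4,\R)$ induced from $|t_1|^{\mu_1+\mu_2}|t_2|^{\mu_1-\mu_2}$ is irreducible. Its spherical Jacquet--Whittaker function $W_\mu$ is therefore not identically zero, and it depends continuously on $\mu$.

For $p\mid q$ we always write
\[
k=v_p(q),\qquad n=\lfloor k/2\rfloor,
\]
and for $p\nmid q$ we set $n=0$. If $q$ is even, we replace it once and for all by $2^\kappa q$, where $\kappa$ is a large absolute constant. This affects only implied constants. Let $k'$ be the original exponent, so that $k'=k$ for $p$ odd and $k'=k-\kappa$ for $p=2$. Consider the condition
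\begin{itemize}
\item[(H)] $\pi_p$ has a nonzero vector fixed by the Siegel congruence subgroup of level $p^{k'}$, or $k'$ is even and $\pi_p$ has a nonzero vector fixed by the principal congruence subgroup of level $p^{k'/2}$.
\end{itemize}
Let $\mc G$ be the family of generic cuspidal representations of $\PGSp(4,\A)$ that are spherical at infinity with eigenvalue in $I$, are unramified at all $p\nmid q$, and satisfy (H) at all $p\mid q$. We prove Theorem \ref{thm:mean} for $\mc G$.

Implied constants may depend on $I$ and $\eps$. In local estimates at primes they are absolute unless stated otherwise, so their product over $p\mid q$ is $O(q^\eps)$.

\section{Auxiliary results}

The Gindikin--Karpelevich formula states that for $\Re s_j>0$
\begin{equation}\label{eq:GK}
\int_{U_w(\Q_p)}\Delta_1(wu)^{-1-s_1}\Delta_2(wu)^{-1-s_2}\,du=\prod_{s}\frac{1-p^{-1-s}}{1-p^{-s}}.
\end{equation}
Here $s$ runs over a subset of $\{s_1,s_2,s_1+s_2,s_1+2s_2\}$, and over the whole set if $w=w_0$. The real integral converges in the same range. Comparing coefficients as in \cite{DR} gives
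\begin{equation}\label{eq:DR}
\vol\{u\in U_w(\Q_p):\Delta_1(wu)=p^a,\ \Delta_2(wu)=p^b\}\le(a+b+1)^2p^{a+b}.
\end{equation}
For $w=w_0$ and $a+b=1$ the volume is exactly $p-1$.

Let $h_\nu$ be the complete symmetric polynomial of degree $\nu$ in four variables.

\begin{lem}\label{lem:rec}
If $|x_1|,\dots,|x_4|\le C$ and $\nu\ge3$, then $\max_{0\le j\le3}|h_{\nu-j}(x)|\gg_C\max_i|x_i|^\nu$.
\end{lem}
\begin{proof}
Compare the coefficients of $T^\nu$ in $\prod_{l\ne i}(1-x_lT)\sum_\nu h_\nu(x)T^\nu=(1-x_iT)^{-1}$.
\end{proof}

\begin{lem}\label{lem:arch}
Let $Z\ge1$. There are $O(1)$ continuous functions $F_j$ on $\Sp(4,\R)/K$ with $F_j(ug)=\psi(u)F_j(g)$ and $|F_j|\le D^{-1}$, supported in $U(\R)\mc A(CZ)K$ for some $C=C(I)$, such that
\[
\sum_j|\pb{W_\mu,F_j}|^2\gg Z^{2\sigma(\mu)-\eps}\qquad(\mu\in\Omega).
\]
The pairing is the integral over $U(\R)\bs\Sp(4,\R)$.
\end{lem}
\begin{proof}
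By compactness there are finitely many smooth functions $E$ with the same equivariance, compactly supported modulo $U(\R)$, such that $\sum_E|\pb{W_\mu,E}|^2\gg1$ on $\Omega$. Fix a smooth compactly supported bi-$K$-invariant function whose spherical transform $H$ has no zero on $\Omega$. For the four integers $\nu$ with $\log Z\le\nu<\log Z+4$, let $f_\nu$ have spherical transform
\[
\widehat f_\nu(\mu)=H(\mu)\,h_\nu(e^{\mu_1},e^{\mu_2},e^{-\mu_2},e^{-\mu_1}).
\]
The Paley--Wiener theorem for convex hulls of Weyl orbits \cite[Theorem 8.6]{Op} shows that $f_\nu$ is supported in $K\mc A(C'Z)K$. The Iwasawa coordinates $t_i$ of a matrix lie between its extreme singular values, so $E*f_\nu$ has the required support.

The inversion formula gives $f_\nu\ll Z^\eps\Xi$, where $\Xi$ is the spherical function with parameter $0$. Now $E\ll D^{-1}$, and $D^{-1}$ is a spherical eigenfunction with parameter $0$. By Harish-Chandra's bound for $\Xi$,
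\[
|E*f_\nu|\ll D^{-1}\int|f_\nu|\,\Xi\ll Z^{2\eps}D^{-1}.
\]
Finally $|\pb{W_\mu,E*f_\nu}|=|\widehat f_\nu(\mu)\pb{W_\mu,E}|$. By Lemma \ref{lem:rec}, suitable multiples of the functions $E*f_\nu$ have the stated properties.
\end{proof}

\section{$\Sp(4)$ Kloosterman sums}

Let $(m,q)=1$. For $p\nmid q$ put $B_p=\GSp(4,\Z_p)$. For $p\mid q$ let $B_p$ be the group of lower triangular $g\in\Sp(4,\Z_p)$ with
\begin{equation}\label{eq:Bp}
g_{ii}\equiv1\ (p^n),\qquad p^k\mid g_{21},g_{32},g_{43},\qquad p^{2k-n}\mid g_{31},g_{42},\qquad p^{2k}\mid g_{41}.
\end{equation}
Its unipotent part has volume $p^{-6k+n}$ and its diagonal part has volume $\asymp p^{-2n}$.

Define $\Phi_p$ on $\GSp(4,\Q_p)$ by $\Phi_p(zub)=\psi_m(u)$ for $z$ central, $u\in U(\Q_p)$, $b\in B_p$, and by $\Phi_p=0$ elsewhere. The Kloosterman sums are
\[
\Kl_p(w,c)=\int_{U_w(\Q_p)}\Phi_p(c^*wu)\ol{\psi_m(u)}\,du,\qquad\Kl(w,c)=\prod_p\Kl_p(w,c).
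\]
They vanish unless $c$ is integral. We write $\mc X=\mc X_p(w,c)$ for the support of the integrand.

We only consider \emph{relevant} pairs $(w,c)$, those for which conjugation by $c^*w$ preserves $\psi_m$ on $U\cap w^{-1}Uw$. They are
\[
w=1,\ c^*=\pm1;\qquad w=w_1,\ c_2=\pm c_1;\qquad w=w_2,\ c_2=c_1^2;\qquad w=w_0.
\]
In coordinates $x,y,z$ on $U_w$, the last two rows of $c^*wu$ are
\begin{equation}\label{eq:rows}
\begin{pmatrix}0&0&\pm1&\mp x\\c_1&c_1x&c_1y&c_1z\end{pmatrix}\quad(w=w_1),\qquad
c_1\begin{pmatrix}1&0&y&z\\0&1&x&y\end{pmatrix}\quad(w=w_2).
\end{equation}
In the second case $x=u_\beta$.

Cancellation comes from the torus action of Stevens \cite{St}; see \cite{CLYY,CCLY} for recent bounds on general split groups. In the next three lemmata $|\cdot|$ is the $p$-adic absolute value when applied to $p$-adic numbers.

\begin{lem}\label{lem:stevens}
Let $p\nmid m$ and $(w,\gamma)\in\{(w_0,\alpha),(w_0,\beta),(w_2,\beta)\}$. Then
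\[
\Kl_p(w,c)\ll p^n\int_{\mc X}\max(1,|u_\gamma|)^{-1/2}\,du.
\]
The same holds with both integrals restricted to a fixed value of $|u_\gamma|$.
\end{lem}
\begin{proof}
For a unit $\xi\equiv1\pmod{p^n}$ put $a=\diag(\xi,1,1,\xi^{-1})$ if $\gamma=\alpha$, and $a=\diag(\xi,\xi,1,1)$ if $\gamma=\beta$. Let $a'=waw^{-1}$. Conjugation by $a$ multiplies $u_\gamma$ by $\xi$, conjugation by $a'$ multiplies it by $\xi^{-1}$, and both fix the other simple entry. If $c^*wu=\pm u'b$ with $b\in B_p$, then
\[
c^*w(aua^{-1})=\pm(a'u'a'^{-1})(a'ba^{-1}),\qquad a'ba^{-1}\in B_p.
\]
We substitute $u\mapsto aua^{-1}$ and average over $\xi$. Up to a factor of modulus one, the integrand becomes the mean of $\psi(m'(\xi^{-1}u'_\gamma-\xi u_\gamma))$ with $m'\in\{1,m\}$. This mean is $O(p^n\max(1,|u_\gamma|)^{-1/2})$. Indeed, the claim is trivial if $|u_\gamma|\le p^{2n}$. Otherwise we detect the congruence on $\xi$ with additive characters and apply Weil's bound.
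\end{proof}

\subsection{Unramified primes}

\begin{lem}\label{lem:unram}
Let $p\nmid q$. Then $|c_1c_2|\,|\Kl_p(w,c)|\le(v_p(c_1c_2)+1)^2$. If also $p\nmid m$, the left hand side is $O(p^{-1/2})$ when $w=w_0$ and $v_p(c_1c_2)=1$, and when $w=w_2$ and $v_p(c_1)=1$.
\end{lem}
\begin{proof}
The first claim is \eqref{eq:DR}. If $w=w_0$ and $v_p(c_1c_2)=1$, then $\mc X$ contains $x_\gamma(p^{-1}\Z_p^\times)U(\Z_p)$ for one simple root $\gamma$. Both sets have volume $p-1$, so Lemma \ref{lem:stevens} gives $\Kl_p\ll p^{1/2}$.

Let $w=w_2$ and $v_p(c_1)=1$. By \eqref{eq:rows}, $\mc X$ is given by
\[
\max(|x|,|y|)=p,\qquad\max(|z|,|y^2-xz|)=p^2.
\]
The part with $|x|=p$ contributes $O(p^{5/2})$ by \eqref{eq:DR} and Lemma \ref{lem:stevens}. The remaining part is $|x|\le1$, $|y|=p$, $|z|\le p^2$. Outside a subset of volume $O(p^2)$ we have $|y^2-xz|=p^2$. Then $g=c^*wu$ has $g_{44}$ and $[34]$ units, so $g=u'b$ with $b\in\Sp(4,\Z_p)$ lower triangular. We read off $u'_{12}=-z/y$ and $u'_{23}=x/[34]\in\Z_p$. The integrand is therefore $\psi(-z/y)$, whose integral over $|z|\le p^2$ vanishes. So this part contributes $O(p^2)$.
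\end{proof}

\subsection{Ramified primes}

\begin{lem}\label{lem:ram}
Let $p\mid q$. Then
\[
\Kl_p(w_1,c)\ll p^{-3k}|c_1|^{-3},\qquad\Kl_p(w_2,c)\ll p^{-3k/2}|c_1|^{-7/2},
\]
and
\[
\sum_{a,b\ge0}p^{-\frac32(a+b)}\sup_{v_p(c_1)=a,\ v_p(c_2)=b}|\Kl_p(w_0,c)|\ll kp^{-4k}.
\]
\end{lem}
\begin{proof}
On $\mc X$, the last row and the minors $[ij]$ of $c^*wu$ are those of an element of $\pm B_p$. For $w_1$, this gives by \eqref{eq:rows}
\[
c_1x\in p^{2k-n}\Z_p,\qquad c_1y\in p^k\Z_p,\qquad c_1z\in\pm1+p^n\Z_p,
\]
and the first bound follows. For $w_2$ we use the last row and $p^k\mid[24]$ to get
\[
c_1x\in p^k\Z_p,\qquad c_1y\in\pm1+p^n\Z_p,\qquad c_1^2z\in p^k\Z_p.
\]
Lemma \ref{lem:stevens} then gives $\Kl_p\ll p^n\,|p^k/c_1|^{1/2}\,|p^n/c_1|\,|p^k/c_1^2|$, which is the second bound.

For $w_0$, Lemma \ref{lem:stevens} bounds $|c_1c_2|^{3/2}|\Kl_p(w_0,c)|$ by a constant times
\[
f(c)=p^n|c_1c_2|^{3/2}\int_{\mc X_p(w_0,c)}|u_{23}|^{-1/2}\,du.
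\]
Conjugation by a diagonal $a\in\Sp(4,\Z_p)$ preserves $UB_p$ and replaces $c^*$ by $a^2c^*$. So $f$ is unchanged if $c_1,c_2$ are multiplied by squares of units. The sum in question is therefore $O(\int f(c)\,d^\times c)$, where $\Z_p^\times$ has measure one.

The invariant measure on $U\bs\Sp(4,\Q_p)$ is $|c_1c_2|^2d^\times c\,du$, both in the coordinates $c^*u^\top$ and in the coordinates $c^*w_0u$. For $g=c^*w_0u$ we have $g_{41}=\pm c_1$ and $[13]=\pm c_2u_{23}$. Changing coordinates, we obtain
\[
\int f(c)\,d^\times c\ll p^n\cdot p^{-2n}\int|g_{41}(g_{41}-g_{31}g_{43})|^{-1/2}\,dg_{41}\,dg_{31}\,dg_{32}\,dg_{43},
\]
with the ranges \eqref{eq:Bp}. For $y\in\Z_p$ we have $\int_{\Z_p}|x(x-y)|^{-1/2}dx\ll1+v_p(y)$. Hence the mean of the integrand is $O(kp^{2k})$. The domain has volume $p^{-6k+n}$, and the third bound follows.
\end{proof}

\begin{prp}\label{prp:Kl}
For $X\ge m$ we have
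\[
\sum_{\substack{(w,c)\ \mathrm{relevant}\\|c_1|\le X,\ |c_2|\le X^2}}\frac{|\Kl(w,c)|}{|c_1c_2|}\ll(qX)^\eps\Big(1+\frac{X^{3/2}}{q^4}\Big).
\]
\end{prp}
\begin{proof}
Each summand equals $\prod_p|c_1c_2|_p|\Kl_p(w,c)|$. The identity contributes $O(1)$.

For $w_0$ we insert the factor $(X^3/|c_1c_2|)^{1/2}\ge1$ and bound the sum by an Euler product. Lemmata \ref{lem:unram} and \ref{lem:ram} give
\[
\ll X^{3/2}\prod_{p\mid q}Ckp^{-4k}\prod_{p\mid m}(1+Cp^{-1/2})\prod_{p\le X^2}(1+Cp^{-1})\ll(qX)^\eps X^{3/2}q^{-4}.
\]

For the other two elements write $|c_1|=dc'$ with $d\mid q^\infty$ and $(c',q)=1$. There are $O((qX)^\eps)$ choices of $d$. For $w_1$ each summand is $O((qX)^\eps dq^{-3})$ and $c'\le X/d$, so the total is $O((qX)^\eps Xq^{-3})$. For $w_2$ we insert $(X/|c_1|)^{1/2}$. For fixed $d$ the primes dividing $q$ give $O(q^{-3/2+\eps})$, and the sum over $c'$ is bounded by an Euler product as above. The total is $O((qX)^\eps X^{1/2}q^{-3/2})$. Both $Xq^{-3}$ and $X^{1/2}q^{-3/2}$ are at most $1+X^{3/2}q^{-4}$.
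\end{proof}

\section{Whittaker functions at the ramified primes}

Fix $p\mid q$. In this section $\pi$ denotes the component at $p$ of a member of $\mc G$. By \cite[Proposition 2.3]{LM}, the integral of $\pb{\pi(u)v,v'}\ol{\psi(u)}$ over a large compact open subgroup of $U(\Q_p)$ does not depend on that subgroup, and it defines a nonzero form. This form is positive semidefinite. We can therefore normalise the Whittaker functional $\Lambda=\Lambda_p$ by
\begin{equation}\label{eq:stable}
\Lambda(v)\ol{\Lambda(v')}=\int^{\rm st}_{U(\Q_p)}\pb{\pi(u)v,v'}\ol{\psi(u)}\,du.
\end{equation}

For real $t\ge1$ define a submultiplicative norm on $4\times4$ matrices by
\[
\|X\|=\|X\|_t=\max_{i,j}|X_{ij}|\,p^{-t(j-i)}.
\]
Let $\mf g=\mf{sp}(4,\Q_p)$ and $\mf h(\rho)=\{Y\in\mf g:\|Y\|\le\rho\}$. For $\rho<|2|$, the Cayley map $\cay(Y)=(1+Y/2)(1-Y/2)^{-1}$ is a bijection from $\mf h(\rho)$ onto the group $\{g\in\Sp(4,\Q_p):\|g-1\|\le\rho\}$. We take annihilators with respect to $\psi(\tr XY)$. Then $\mf h(\rho)^\perp=\{X\in\mf g:\|X\|<p/\rho\}$ for $p$ odd. For $p=2$ it contains this set, and its elements have norm less than $4/\rho$.

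We say that $v\in\pi$ has \emph{type} $(X,\rho)$ if $\pi(\cay Y)v=\psi(\tr XY)v$ for all $Y\in\mf h(\rho)$. Put
\[
e=\tfrac12E_{21}+E_{32}-\tfrac12E_{43},
\]
so that $\tr eY=Y_{12}+Y_{23}$ on $\mf g$. From now on $\rho=p^{1-t}$ for $p$ odd, and $\rho=2^{5-t}$ for $p=2$.

\begin{lem}\label{lem:howe}
For every $t>\max(1,k/2)$ there is a vector $v$ of type $(e,\rho)$ with $\Lambda(v)\ne0$. If $k=1$, then $\Lambda$ is nonzero on the vectors fixed by $\{g\in\Sp(4,\Q_p):\|g-1\|_1<1\}$.
\end{lem}
\begin{proof}
Let $H_t^+=\{g\in\Sp(4,\Q_p):\|g-1\|_t<p^{1-t}\}$, and let $\mc T$ be the set of $t\ge1$ such that $\Lambda$ is nonzero on the $H_t^+$-fixed vectors. This group has an Iwahori factorisation, and $\psi$ is trivial on $U\cap H_t^+$. So in the definition of $\mc T$ we may replace $H_t^+$ by its lower triangular part. These parts decrease to $\{1\}$ as $t$ grows, and they are locally constant from the right. Hence $\mc T=[t_0,\infty)$ for some $t_0$.

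Let $t\in\mc T$ with $t>\max(1,k/2)$. We shall construct a vector of type $(e,\rho)$ outside the kernel of $\Lambda$. Such a vector is fixed by all lower triangular $g$ with $\|g-1\|_t\le p^{1-t}$, so $\mc T$ contains a number smaller than $t$. This forces $t_0\le\max(1,k/2)$, and both claims follow.

Put $\rho'=\rho$ for $p$ odd. For $p=2$ put $\rho'=2^{d-t}$, where $d$ is a large constant and $\kappa$ is large in terms of $d$. The group $\cay\mf h(\rho')/H_t^+$ is abelian, and $\cay$ identifies it with the corresponding quotient of lattices. So there is a vector $v$ of some type $(X,\rho')$ with $\|X\|\le p^t/|2|$ and $\Lambda(v)\ne0$. The equivariance of $\Lambda$ shows that the strictly lower triangular part of $X-e$ lies in $\mf h(\rho')^\perp$. We may therefore assume that $X-e$ is upper triangular.

Let $\mf l$ be twice the lattice of $Y\in\mf g$ whose $2\times2$ blocks lie in
\[
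\begin{pmatrix}p^j\Z_p&\Z_p\\p^{k'}\Z_p&p^j\Z_p\end{pmatrix},\qquad j=\max(1,\lfloor k'/2\rfloor).
\]
By (H) there is a vector $v_1\ne0$ fixed by $\cay\mf l$; in the second case of (H) we conjugate by a similitude. Every element of $\mf l^\perp$ has eigenvalues of absolute value at most $p^{\max(1,k'/2)}/|4|$. Choose $g$ with $\pb{v,\pi(g)v_1}\ne0$. Then $X$ annihilates $\mf h(\rho')\cap g\mf lg^{-1}$, so
\[
X\in\mf h(\rho')^\perp+g\mf l^\perp g^{-1}.
\]
Write the characteristic polynomial of $X$ as $\lambda^4+a_2\lambda^2+a_4$. It follows that $|a_i|<p^{it}$ for $p$ odd, and $|a_i|\ll2^{it-d}$ for $p=2$.

We now move $X$ into the Kostant slice. The brackets of $e$ with
\[
E_{12}-E_{34},\qquad E_{23},\qquad E_{13}+E_{24},\qquad E_{14}
\]
are, respectively,
\[
\tfrac12\diag(-1,1,-1,1),\qquad\diag(0,-1,1,0),\qquad E_{23}-E_{12}+E_{34},\qquad\tfrac12(E_{13}+E_{24}).
\]
We conjugate successively by $\cay Y$, with $Y$ supported on the first, second and third superdiagonal. This clears the diagonal, then the entry $(1,2)$, then the entry $(1,3)$. We obtain $u\in U$ with
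\[
uXu^{-1}=e-a_2E_{23}+4a_4E_{14}.
\]
Here $\|u^{\pm1}\|\le1$ for $p$ odd, and $\|u^{\pm1}\|\ll1$ independently of $d$ for $p=2$. The norm of $uXu^{-1}-e$ is less than $p^t$ for $p$ odd, and is $O(2^{t-d})$ for $p=2$. If $d$ is large enough, $\pi(u)v$ has type $(e,\rho)$ in both cases.
\end{proof}

\begin{lem}\label{lem:inter}
Let $t>\max(1,k/2)$ and let $v$ have type $(e,\rho)$. Then $\pb{\pi(u)v,v}=0$ for all $u\in U$ outside the subgroup $U^+=\{u\in U:\|u-1\|_t<1\}$.
\end{lem}
\begin{proof}
Suppose $\pb{\pi(u)v,v}\ne0$. Then $ueu^{-1}-e$ annihilates $\mf h(\rho)\cap u\mf h(\rho)u^{-1}$. Hence $uXu^{-1}=X'$ for some $X,X'\in e+\mf h(\rho)^\perp$. Let $S(X)$ be the matrix with columns $\epsilon_1,X\epsilon_1,X^2\epsilon_1,X^3\epsilon_1$. Since $u\epsilon_1=\epsilon_1$, we have $uS(X)=S(X')$.

For $1\le j\le3$ we have $\|X^j-e^j\|<p^{jt}$, also when $p=2$. So $\|S(X)-S(e)\|<1$, and likewise for $X'$. As $S(e)^{-1}=\diag(1,2,2,-4)$ has norm $1$, we get $\|u-1\|<1$.
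\end{proof}

\begin{prp}\label{prp:local}
There is a $B_p$-fixed unit vector $v_p\in\pi$ with $|\Lambda(v_p)|^2\gg p^{3k+n}$.
\end{prp}
\begin{proof}
\emph{The case $k\ge2$.} Take $t=k/2+1/5$. Then $B_p$ is the group of lower triangular $g$ with $\|g-1\|\le p^{1-t}$. The group $U^+$ is given by
\begin{equation}\label{eq:Uplus}
|u_{12}|,|u_{23}|\le p^n,\qquad|u_{13}|\le p^k,\qquad|u_{14}|\le p^{2k-n},
\end{equation}
and has volume $p^{3k+n}$. With $v$ from Lemma \ref{lem:howe}, put $v^+=\int_{U^+}\ol{\psi(u)}\pi(u)v\,du$. It is nonzero because $\Lambda(v^+)\ne0$.

If $Y\in\mf h(p^{1-t})$ is lower triangular and $u\in U^+$, then $\|u^{-1}Yu-Y\|<p^{1-t}$, and so $\tr(eu^{-1}Yu)\in\Z_p$. Thus $v^+$ is fixed by $B_p$. Lemma \ref{lem:inter} and \eqref{eq:stable} give $|\Lambda(v^+)|^2=p^{3k+n}\pb{v^+,v^+}$.

\emph{The case $k=1$.} Here $p$ is odd and $n=0$. Let $K^*=\{\|g\|_1\le1\}$ and $\Gamma^*=\{\|g-1\|_1<1\}$ in $\Sp(4,\Q_p)$. These are conjugates of $\Sp(4,\Z_p)$ and its first congruence subgroup. By Lemma \ref{lem:howe}, on the $\Gamma^*$-fixed vectors we have $\Lambda=\lambda\pb{\cdot,v}$ with a unit vector $v$ and $\lambda\ne0$. The vector $v$ transforms by $\psi$ under $U\cap K^*$. So it has type $(e,\rho)$ for $t=6/5$, and for this $t$ we have $U^+=U\cap K^*$. Lemma \ref{lem:inter} gives $|\lambda|^2=\vol(U^+)=p^7$.

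As $\pi$ is Iwahori-spherical, $v$ generates a generic subrepresentation of the permutation representation of $G_0=K^*/\Gamma^*\cong\Sp(4,\mathbb F_p)$ on its flags. This must be the Steinberg representation, of dimension $p^4$. Let $v_0$ be its unit vector fixed by the lower triangular Borel subgroup $B_0$. Compose the projector onto $\psi$-equivariant vectors with the projector onto $B_0$-fixed vectors, and take the trace in the regular representation. This gives $p^4|\pb{v,v_0}|^2=|G_0|/(p^4|B_0|)\ge1$. Let $\mc I\subseteq K^*$ be the Iwahori subgroup above $B_0$. We conclude that
\begin{equation}\label{eq:iw}
|\Lambda(x)|^2\ge p^3|\pb{x,v_0}|^2\qquad(x\in\pi^{\mc I}).
\end{equation}

Let $T_0,T_1,T_2$ be the standard generators of the Hecke algebra of $\mc I$, with $T_1,T_2$ supported in $K^*$. The parahoric subgroup attached to $T_0$ is generated by $\mc I$ and $1+p^2\Z_pE_{41}$, and it contains $B_p$. The projection of $v_0$ to its fixed vectors is $x=(T_0+1)v_0/(p+1)$. By \eqref{eq:iw} we have $|\Lambda(x)|^2\ge p^3\pb{x,x}^2$. It remains to show $\pb{x,x}\gg1$.

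We have $T_1v_0=T_2v_0=-v_0$. Twisting by the involution $T_i\mapsto p-1-T_i$ turns $v_0$ into a spherical vector, and preserves the Satake parameter \cite{Ka}. Hence $\pb{T_0v_0,v_0}=p-1-p\omega$, where $\omega$ is the value of the corresponding zonal spherical function at $\diag(p,1,1,p^{-1})$. If $\pi$ is a constituent of $\chi_1\times\chi_2\rtimes\chi_0$, Macdonald's formula gives
\[
\omega=\frac{p^2s-1}{p^4+p^3+p^2+p},\qquad s=1+\sum_{j=1}^2\big(\chi_j(p)+\chi_j(p)^{-1}\big).
\]
By \cite[Tables A.2 and A.15]{RS}, a unitary generic representation with a vector fixed by the Siegel parahoric is of type I, IIa, IIIa or VIa, and satisfies $p^{-1}\le|\chi_j(p)|\le p$. Therefore $|\omega|\le(2p+1)/(p^2+p)\le7/12$, and
\[
\pb{x,x}=\frac{p(1-\omega)}{p+1}\ge\frac5{16}.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:cond}
The conductor of $\pi$ divides $p^{2k}$.
\end{lem}
\begin{proof}
By \cite[\S7.5]{RS} the conductor of a generic representation is its minimal paramodular level. The four types that occur for $k=1$ have conductor dividing $p^2$. Let $k\ge2$ and put $W(g)=\Lambda(\pi(g)v^+)$.

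A diagonal similitude congruent to $1$ modulo $p^n$ is a scalar times a diagonal element of $\cay\mf h(\rho)$. So it fixes $v$, and hence also $v^+$. Now let $h\in\GSp(4,\Z_p)$ lie in the Levi subgroup of the Klingen parabolic $Q$, with $W(h)\ne0$. The invariance of $v^+$ under $x_{\alpha+\beta}(p^{-k}\Z_p)$ forces $p^k\mid h_{32}$. So $W(h)=W(a)$ for a diagonal $a\in\GSp(4,\Z_p)$. By \eqref{eq:Uplus}, $a$ is scalar modulo $p^n$, and thus $W(h)=W(1)$. Consequently the average $v'$ of $v^+$ over $Q(\Z_p)$ satisfies $\Lambda(v')\ne0$.

Since $n\ge1$, the Iwahori factorisation shows that $v'$ is fixed by the group
\[
\mc C=\{g\in\GSp(4,\Z_p):p^{2k-1}\mid g_{21},g_{31},\ \ p^{2k}\mid g_{41}\},
\]
which contains the Klingen congruence subgroup of level $p^{2k}$. The cosets of the latter in the paramodular group of level $p^{2k}$ are represented \cite[Lemma 3.3.1]{RS} by
\[
1+zE_{14}\quad(z\in p^{-2k}\Z_p/\Z_p),\qquad\diag(p^{-2k},1,1,p^{2k})w_1(1+zE_{14})\quad(z\in p^{1-2k}\Z_p/\Z_p).
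\]
For $g$ of the first kind, $\Lambda(\pi(g)v')=\Lambda(v')$. For $g$ of the second kind, $g^{-1}x_\alpha(p^{-1})g\in\mc C$, and so $\Lambda(\pi(g)v')=0$. The sum of all the $\pi(g)v'$ is therefore a nonzero paramodular vector of level $p^{2k}$.
\end{proof}

\section{Hecke eigenvalues and Fourier coefficients}\label{sec:fourier}

Let $\pi\in\mc G$. Let $\varphi=\bigotimes\varphi_v\in\pi$ be a product of unit vectors that are spherical at all $v\nmid q$. Petersson norms are taken with respect to probability measures. By uniqueness of Whittaker models,
\begin{equation}\label{eq:W}
W_\varphi(g):=\int_{U(\Q)\bs U(\A)}\varphi(ug)\ol{\psi(u)}\,du=A_\pi W_\mu(g_\infty)\prod_pW_p(g_p)
\end{equation}
for $g_\infty\in\Sp(4,\R)$. Here $W_p(g)=\Lambda_p(\pi_p(g)\varphi_p)$ for $p\mid q$, and $W_p$ is spherical with $W_p(1)=1$ for $p\nmid q$. The number $|A_\pi|$ does not depend on $\varphi$. For $p\nmid q$ the Casselman--Shalika formula gives
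\begin{equation}\label{eq:CS}
p^{3\nu/2}W_p(\diag(p^\nu,p^\nu,1,1))=\lambda_\pi(p^\nu)=h_\nu\big(p^{\pm\mu_\pi(p,1)},p^{\pm\mu_\pi(p,2)}\big).
\end{equation}

\begin{prp}\label{prp:first}
If the lift $\Pi$ is cuspidal, then $|A_\pi|^2\gg q^{-\eps}$.
\end{prp}
\begin{proof}
Let $S$ consist of $\infty$ and the primes dividing $q$. We write $\approx$ for equality up to a constant factor between $C^{-|S|}$ and $C^{|S|}$. This absorbs normalisations of measures and values of $\zeta^S$ at $2,3,4$. Put $G=\Sp(4)$, and let $V$ be the split quadratic space of dimension $6$. The quotient of $\GSO(V)$ by its centre is $\PGL(4)$.

\emph{Step 1: isometry groups.} The restriction of $\pi$ to $G(\A)$ has a unique $\psi$-generic constituent $\pi^1$, and we may take $\varphi\in\pi^1$. By Fourier inversion on $\A^\times/\Q^\times\A^{\times2}$, the squared norm of $\varphi|_{G(\A)}$ is $\sum_\chi\pb{\chi\varphi,\varphi}$, where $\chi$ runs over the quadratic self-twists of $\pi$. Multiplication by $\chi$ preserves the Whittaker functional, so it acts trivially on $\pi^1$ (compare \cite[\S3]{LM}). Restriction therefore multiplies squared norms on $\pi^1$ by the number of self-twists, which lies between $1$ and $16$. The same holds for the restriction of $\Pi$ to $\SO(V)(\A)$.

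\emph{Step 2: the theta lift.} We realise the Weil representation $\omega$ of $G\times\Or(V)$ on Schwartz functions of $4\times3$ matrices $y=(y_1,y_2,y_3)$. Then $\omega(g)\phi(y)=\phi(g^{-1}y)$ for $g\in G$. A maximal unipotent subgroup $N$ of $\SO(V)$ consists of products $br$, where $b=(b_{ij})_{1\le i<j\le3}$ and $r\in\GL(3)$ is upper triangular unipotent. Its action and its generic character are
\[
\omega(br)\phi(y)=\psi\Big(\sum_{i<j}b_{ij}\pb{y_i,y_j}\Big)\phi(yr),\qquad\psi_N(br)=\psi(b_{23}+r_{12}+r_{23}).
\]
Let $y^0=(\epsilon_1,\epsilon_2,\epsilon_3)$. Its stabiliser in $G$ is the centre $U_0$ of $U$. The relation $uy^0=y^0r$ identifies $U/U_0$ with the group of the matrices $r$. Define
\[
\theta(h)=\int_{G(\Q)\bs G(\A)}\sum_y\omega(g,h)\phi(y)\,\varphi(g)\,dg.
\]
Unfolding, as in \cite{GRS}, gives its Whittaker function
\begin{equation}\label{eq:Wtheta}
W_\theta(h)=\int_{U_0(\A)\bs G(\A)}W_\varphi(g)\,\omega(h)\phi(g^{-1}y^0)\,dg.
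\end{equation}

Since $\Pi$ is cuspidal, it is the similitude theta lift of $\pi$ (see \cite{GT}). The lift $\Theta$ of $\pi^1$ is then an irreducible cuspidal representation of $\Or(V)(\A)$. The conservation relations \cite{SZ} give $\Theta_v\not\cong\Theta_v\otimes\det$ for every $v$. So $\Theta$ stays irreducible on $\SO(V)(\A)$, and its Petersson products on the two groups agree. By \eqref{eq:Wtheta} it is the generic constituent of the restriction of $\Pi$.

We take $\phi=\bigotimes\phi_v$, with $\phi_\infty$ the Gaussian and $\phi_p$ the characteristic function of the integral matrices for $p\notin S$. For $p\notin S$ the local factor of \eqref{eq:Wtheta} at $h_p=1$ equals $1$. For $p\mid q$ we call this factor $T_p$.

\emph{Step 3: two inner product formulae.} For $h\in\prod_{p\mid q}N(\Q_p)$ put $\mc B(h)=\pb{\theta(\cdot\,h),\theta}$. The Rallis inner product formula \cite[\S11]{GQT} applies because $\Theta$ is cuspidal. It gives
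\begin{equation}\label{eq:rallis}
\mc B(h)\approx L^S(1,\pi,\mathrm{std})\,\mc Z_\infty(1)\prod_{p\mid q}\mc Z_p(h_p),
\end{equation}
where
\[
\mc Z_v(h)=\int_{G(\Q_v)}\pb{\omega(g,h)\phi_v,\phi_v}\pb{\pi_v(g)\varphi_v,\varphi_v}\,dg.
\]
We check convergence in Cartan coordinates $t_1\ge t_2\ge1$. The exponents of $\Pi_v$ are less than $1/2$, so each matrix coefficient of $\pi_v$ is $O(t_1^{-1-\delta})$ for some $\delta>0$. Those of $\omega$ are $O((t_1t_2)^{-3})$, and the Haar density is $O(t_1^4t_2^2)$. So $\mc Z_v$ converges absolutely. The same bound shows that matrix coefficients of $\pi_v$ are integrable over $U_0(\Q_v)$.

On $\GL(4)$, the Petersson product is $\approx\Res_{s=1}L^S(s,\Pi\times\Pi)$ times the product over $v\in S$ of the Kirillov inner products. At a prime, the stable integral of the Kirillov product of $W$ and $W'$ is $W(1)\ol{W'(1)}$; see \cite[\S4]{LM} for both facts. By Step 1,
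\begin{equation}\label{eq:RS}
\int^{\rm st}\mc B(h)\ol{\psi_N(h)}\,dh\approx\Res_{s=1}L^S(s,\Pi\times\Pi)\,|A_\pi|^2\,\|T_\infty\|^2\prod_{p\mid q}|T_p|^2.
\end{equation}
Here $T_\infty(h)$ is the archimedean factor of \eqref{eq:Wtheta}, formed with $W_\mu$, and $\|T_\infty\|$ is its Kirillov norm.

\emph{Step 4: the primes $p\mid q$.} Let $R=(0,0,1)+(p\Z_p)^3$. For $\xi\in R$ put
\[
y^\xi=\big(\epsilon_1+\xi_2\xi_3^{-1}\epsilon_2-\xi_1\epsilon_3,\ \epsilon_2,\ \xi_3\epsilon_3\big).
\]
The products $\pb{y_1,y_2},\pb{y_1,y_3},\pb{y_2,y_3}$ of this triple are $\xi_1,\xi_2,\xi_3$, and its stabiliser is $U_0$. The map $(x,\xi)\mapsto x^{-1}y^\xi$ identifies $(U_0\bs G(\Q_p))\times R$ with an open set of matrices, and has constant Jacobian $\asymp1$. Let $\phi_p$ equal $f(x)$ on this set and vanish elsewhere, where $f\in C_c^\infty(U_0\bs G(\Q_p))$ is chosen so that $T_p=\int fW_p\ne0$. Up to the Jacobian,
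\[
\mc Z_p(br)=\int_R\psi(b\cdot\xi)\int_{U_0\bs G}\ol{f(x)}\int_G\phi_p(g^{-1}y^\xi r)\pb{\pi_p(g)\varphi_p,\pi_p(x)\varphi_p}\,dg\,dx\,d\xi.
\]
The function $g\mapsto\phi_p(g^{-1}y^\xi r)$ lies in $C_c^\infty(U_0\bs G)$ and is locally constant in $\xi$. So the inner double integral converges absolutely and is locally constant in $\xi$. Integration against $\ol{\psi(b_{23})}$ over a large lattice evaluates it at $\xi=(0,0,1)$. With $uy^0=y^0r$, the result is
\[
\iint f(x')\ol{f(x)}\int_{U_0}\pb{\pi_p(uzx')\varphi_p,\pi_p(x)\varphi_p}\,dz\,dx'\,dx.
\]
We integrate over $r$ and use \eqref{eq:stable} to obtain $\int^{\rm st}\mc Z_p(h)\ol{\psi_N(h)}\,dh\asymp|T_p|^2$.

\emph{Step 5: the real place.} For the Gaussian, $\pb{\omega(g)\phi_\infty,\phi_\infty}$ is a constant times $\prod_j(t_j+t_j^{-1})^{-3}$. Thus $\mc Z_\infty(1)$ is the spherical transform of a Berezin kernel. By \cite{UU} it is a positive constant times $\prod_{\pm,\pm}\Gamma(\frac12(1\pm\mu_1\pm\mu_2))$, which is $\asymp1$ on $\Omega$.

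The function $T_\infty$ is a multiple $c(\mu)$ of the spherical Jacquet--Whittaker function on $\GL(4,\R)$ with parameter $(\pm\mu_1,\pm\mu_2)$. For fixed $h$ the integral $T_\infty(h)$ is bounded uniformly on $\Omega$. Indeed, in Iwasawa coordinates the Schwartz function controls $U/U_0$, $t_1^{-1}$ and $t_2^{\pm1}$, while $W_\mu$ decays rapidly in $t_1/t_2$. Near each point of $\Omega$ we can fix an $h$ at which the Jacquet--Whittaker function is nonzero. So $c(\mu)\ll1$ by compactness, and Stade's formula \cite{Sta} gives $\|T_\infty\|\ll1$.

\emph{Conclusion.} We have $L^S(s,\Pi\times\Pi)=\zeta^S(s)L^S(s,\pi,\mathrm{std})L^S(s,\Pi,\mathrm{Sym}^2)$, and the last two factors are finite and nonzero at $s=1$. Comparing \eqref{eq:rallis} with \eqref{eq:RS} gives
\[
|A_\pi|^2\gg C^{-|S|}L^S(1,\Pi,\mathrm{Sym}^2)^{-1}.
\]
By Lemma \ref{lem:cond} the conductor of the symmetric square is $q^{O(1)}$. The convexity bound \cite[Corollary 2]{Br} gives $L^S(1,\Pi,\mathrm{Sym}^2)\ll q^\eps$.
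\end{proof}

\section{Poincar\'e series and the Kuznetsov formula}

Let $(m,q)=1$, $Z\ge1$, $X=mZ$ and $d=\diag(m,m,1,1)$. Let $F$ be one of the functions in Lemma \ref{lem:arch}, extended by zero to $\PGSp(4,\R)$. Put $\Phi_\infty(g)=m^{-3/2}F(dg)$. Then $|\Phi_\infty|\le D^{-1}$ on $\Sp(4,\R)$, and $\Phi_\infty$ is supported in $U(\R)\mc A(CX)K$. With $\Phi=\prod_v\Phi_v$, define
\[
P(g)=\sum_{\gamma\in U(\Q)\bs\PGSp(4,\Q)}\Phi(\gamma g).
\]
Since $\Phi$ has compact support modulo $U(\A)$, this function is bounded and has compact support on the automorphic quotient. Let $\mc V$ be the measure of the support of $\prod_p\Phi_p$ modulo $U$. By \eqref{eq:Bp},
\begin{equation}\label{eq:V}
\mc V=q^{o(1)}\prod_{p\mid q}p^{-6k-n}.
\end{equation}

\begin{lem}\label{lem:geom}
We have $\pb{P,P}\ll\mc V\,(qX)^\eps(1+X^{3/2}q^{-4})$.
\end{lem}
\begin{proof}
We unfold one copy of $P$ and apply the Bruhat decomposition to the other. On the support of $\Phi$ the multiplier is positive at infinity and has even valuation at every prime. So only torus elements of the form $c^*$ occur. Pairs $(w,c)$ that are not relevant contribute zero. Since $\Phi_p$ is right $B_p$-invariant,
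\[
\pb{P,P}\ll\mc V\sum_{(w,c)\ \mathrm{relevant}}|\Kl(w,c)|\int_{\mc A(CX)}\int_{U_w(\R)}|\Phi_\infty(c^*wua)|\,du\;D(a)\,d^\times a.
\]
Put $a'=waw^{-1}\in\mc A(CX)$. The substitution $u\mapsto aua^{-1}$ has Jacobian $D(a')/D(a)$ and changes the argument to $c^*a'wu$. We have $\Delta_i(c^*a'wu)\ge|c_i|\Delta_i(a')$, so the support condition gives $c_1\ll X$ and $c_2\ll X^2$.

On its support, $\Phi_\infty\ll X^{2\eps}D^{-1-\eps}$. By the convergence of the real analogue of \eqref{eq:GK}, the inner integral is $O(X^{4\eps}|c_1c_2|^{-1}D(a)^{-1})$. The outer integral contributes $O(\log^2(2X))$. Now apply Proposition \ref{prp:Kl}.
\end{proof}

\begin{lem}\label{lem:spec}
Let $\pi\in\mc G$ have cuspidal lift. There is a unit vector $\varphi\in\pi$ with
\[
|\pb{\varphi,P}|^2\gg\mc V\,q^{-3-\eps}\,|\lambda_\pi(m)|^2\,|\pb{W_\mu,F}|^2.
\]
\end{lem}
\begin{proof}
Take $\varphi$ spherical at all $v\nmid q$. For $p\mid q$ take $\varphi_p=\pi_p(d)^{-1}v_p$, with $v_p$ from Proposition \ref{prp:local}. This vector is fixed by $B_p$, because $d$ normalises $B_p$. The Whittaker function of $\varphi$ with respect to $\psi_m$ is $W_\varphi(dg)$. Unfolding, and using \eqref{eq:W} and \eqref{eq:CS}, we find
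\[
|\pb{\varphi,P}|\asymp\mc V\,\Big|A_\pi\lambda_\pi(m)\pb{W_\mu,F}\prod_{p\mid q}\Lambda_p(v_p)\Big|.
\]
Here the factors $m^{-3/2}$ from $\Phi_\infty$ and from \eqref{eq:CS} cancel the Jacobian $m^3$ at infinity. The claim follows from Propositions \ref{prp:local} and \ref{prp:first} and from \eqref{eq:V}.
\end{proof}

\section{Proof of theorems}

\begin{proof}[Proof of Theorem \ref{thm:mean}]
We prove the bound for the larger family $\mc G$. First consider the $\pi$ with cuspidal lift. Bessel's inequality and Lemmata \ref{lem:geom} and \ref{lem:spec} give
\[
\sum_\pi|\lambda_\pi(m)|^2|\pb{W_\mu,F}|^2\ll(qX)^\eps\big(q^3+X^{3/2}q^{-1}\big).
\]
Summing over the functions $F$ of Lemma \ref{lem:arch} gives the required bound for these $\pi$.

Now let $\Pi=\tau_1\boxplus\tau_2$. By Lemma \ref{lem:cond} the conductors $q_j$ of the $\tau_j$ satisfy $q_1q_2\mid q^2$. There are $O(q_j^{1+\eps})$ cuspidal representations of $\PGL(2)$ of conductor $q_j$ with bounded archimedean parameter. So there are $O(q^{2+\eps})$ such $\pi$. Each of them contributes $O(X^{7/32+\eps})$, and $q^2X^{7/32}\le q^3+X^{3/2}q^{-1}$.
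\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:density} and \ref{thm:principal}]
For $v=\infty$ take $m=1$ and $Z=q^{8/3}$ in the bound just proved. For $v=p$ choose $\nu\ge3$ with $p^\nu\asymp_pq^{8/3}$. Take $Z=1$ and $m=p^{\nu-j}$ for $0\le j\le3$, and use \eqref{eq:CS} and Lemma \ref{lem:rec}. In both cases
\[
N_v(\sigma,\mc G)\,q^{16\sigma/3}\ll_vq^{3+\eps}.
\]
Theorem \ref{thm:density} follows because $\mc F_I(q)\subseteq\mc G$. Theorem \ref{thm:principal} is the case $q=\ell^2$, for which $\mc F_I^{\rm pr}(\ell)\subseteq\mc G$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{As} E. Assing, \emph{A note on Sarnak's density hypothesis for $\Sp_4$}, arXiv:2305.04791.
\bibitem{AB} E. Assing, V. Blomer, \emph{The density conjecture for principal congruence subgroups}, Duke Math. J. 173 (2024).
\bibitem{ABN} E. Assing, V. Blomer, P. D. Nelson, \emph{Local analysis of the Kuznetsov formula and the density conjecture}, arXiv:2404.05561.
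\bibitem{Bl} V. Blomer, \emph{Density theorems for $\GL(n)$}, Invent. Math. 232 (2023).
\bibitem{Br} F. Brumley, \emph{Second order average estimates on local data of cusp forms}, Arch. Math. 87 (2006).
\bibitem{CCLY} L. Cai, J. Chai, Y. Liu, M. Yang, \emph{Kloosterman sums and Pl\"ucker height zeta functions}, arXiv:2610.41332.
\bibitem{CLYY} L. Cai, H. Liu, M. Yang, W. Yang, \emph{Stevens' approach to Kloosterman sums on split groups}, arXiv:2610.24399.
\bibitem{CI} S.-Y. Chen, A. Ichino, \emph{On Petersson norms of generic cusp forms and special values of adjoint $L$-functions for $\GSp_4$}, Amer. J. Math. 145 (2023).
\bibitem{CLM} F. Comtat, D. Lesesvre, S. H. Man, \emph{An effective version of the Kuznetsov trace formula for $\GSp(4)$}, arXiv:2502.17234.
\bibitem{DR} R. D\k{a}browski, M. Reeder, \emph{Kloosterman sets in reductive groups}, J. Number Theory 73 (1998).
\bibitem{FM} M. Furusawa, K. Morimoto, \emph{On the Gross--Prasad conjecture with its refinement for $(\SO(5),\SO(2))$ and the generalized B\"ocherer conjecture}, Compos. Math. 160 (2024).
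\bibitem{GQT} W. T. Gan, Y. Qiu, S. Takeda, \emph{The regularized Siegel--Weil formula (the second term identity) and the Rallis inner product formula}, Invent. Math. 198 (2014).
\bibitem{GT} W. T. Gan, S. Takeda, \emph{The local Langlands conjecture for $\GSp(4)$}, Ann. of Math. 173 (2011).
\bibitem{GRS} D. Ginzburg, S. Rallis, D. Soudry, \emph{Periods, poles of $L$-functions and symplectic-orthogonal theta lifts}, J. Reine Angew. Math. 487 (1997).
\bibitem{Ho} R. Howe, \emph{Some qualitative results on the representation theory of $\GL_n$ over a $p$-adic field}, Pacific J. Math. 73 (1977).
\bibitem{Iw} H. Iwaniec, \emph{Small eigenvalues of Laplacian for $\Gamma_0(N)$}, Acta Arith. 56 (1990).
\bibitem{JS1} D. Jiang, D. Soudry, \emph{The local converse theorem for $\SO(2n+1)$ and applications}, Ann. of Math. 157 (2003).
\bibitem{JS2} D. Jiang, D. Soudry, \emph{Generic representations and local Langlands reciprocity law for $p$-adic $\SO_{2n+1}$}, in: Contributions to automorphic forms, geometry, and number theory, Johns Hopkins Univ. Press, 2004.
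\bibitem{Ka} S. Kato, \emph{Duality for representations of a Hecke algebra}, Proc. Amer. Math. Soc. 119 (1993).
\bibitem{Kim} H. Kim, \emph{Functoriality for the exterior square of $\GL_4$ and the symmetric fourth of $\GL_2$}, with Appendix 2 by H. Kim and P. Sarnak, J. Amer. Math. Soc. 16 (2003).
\bibitem{LM} E. Lapid, Z. Mao, \emph{A conjecture on Whittaker--Fourier coefficients of cusp forms}, J. Number Theory 146 (2015).
\bibitem{LP} J. D. Lichtman, A. Pascadi, \emph{Density theorems for $\GL_n$ via Rankin--Selberg $L$-functions}, arXiv:2408.13682.
\bibitem{Man} S. H. Man, \emph{A density theorem for $\Sp(4)$}, J. Lond. Math. Soc. 105 (2022); arXiv:2101.09602.
\bibitem{MP} A. Moy, G. Prasad, \emph{Unrefined minimal $K$-types for $p$-adic groups}, Invent. Math. 116 (1994).
\bibitem{Op} E. Opdam, \emph{Harmonic analysis for certain representations of graded Hecke algebras}, Acta Math. 175 (1995).
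\bibitem{PT} A. Pascadi, J. Thorner, \emph{Large sieves for $\GL_n$ and applications}, arXiv:2508.14888.
\bibitem{RS} B. Roberts, R. Schmidt, \emph{Local newforms for $\GSp(4)$}, Lecture Notes in Math. 1918, Springer, 2007.
\bibitem{Ro} F. Rodier, \emph{Mod\`ele de Whittaker et caract\`eres de repr\'esentations}, in: Lecture Notes in Math. 466, Springer, 1975.
\bibitem{Sta} E. Stade, \emph{Archimedean $L$-factors on $\GL(n)\times\GL(n)$ and generalized Barnes integrals}, Israel J. Math. 127 (2002).
\bibitem{St} G. Stevens, \emph{Poincar\'e series on $\GL(r)$ and Kloostermann sums}, Math. Ann. 277 (1987).
\bibitem{SZ} B. Sun, C.-B. Zhu, \emph{Conservation relations for local theta correspondence}, J. Amer. Math. Soc. 28 (2015).
\bibitem{UU} A. Unterberger, H. Upmeier, \emph{The Berezin transform and invariant differential operators}, Comm. Math. Phys. 164 (1994).
\end{thebibliography}

\end{document}
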